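\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}

\begin{document}

\title{On large loops in high-dimensional percolation, via random traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpenter and Werner proved that critical Bernoulli percolation in a large high-dimensional box contains macroscopic open loops, that the number of essentially different ones is tight, and that their subsequential scaling limits consist of disjoint simple loops. We give a short proof of these results, whose only percolation inputs are the assumed two-point estimate and the BK and Harris inequalities. No half-space bound, arm exponent or regularity theory for clusters is used. The main idea is to stop open paths on a sparse random set of traps rather than on the boundary of a box.
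\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

Above six dimensions, a box of side-length $N$ contains many critical percolation clusters of diameter comparable to $N$, as Aizenman showed in \cite{Ai}. Seen from far away, almost all of them are trees. Carpenter and Werner \cite{CW} discovered that a tight number of them contain a macroscopic loop, and that these loops have non-trivial subsequential scaling limits.

Their proof uses the two-point function in half-spaces and the expected number of points at which a cluster first reaches the boundary of a box or half-box. These deep estimates are due to Chatterjee and Hanson \cite{CH}, and build on the one-arm exponent of Kozma and Nachmias \cite{KN}. Panis and Schapira \cite{PS} have since found a much shorter way to the bound for boxes, to near-critical decay and to the one-arm exponent, by partially reversing the Simon--Lieb inequality. All these approaches go through an analysis of \emph{regular points}: one shows that a cluster is usually thin, at every scale, near a point where it touches the boundary, so that a connection can be extended from there.

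The purpose of this paper is to prove the results of \cite{CW} on loops without this machinery. The classical argument of Aizenman and Newman \cite{AN} already extends connections, up to an error given by a triangle diagram. The trouble is that this error involves points at all distances from the boundary, so that it cannot be compared with the main term. We therefore blur the boundary into a random set of traps, with a density chosen to be superharmonic for the kernel of the diagram. The error is then at most half of the main term \emph{by construction}.

This yields one estimate on open paths (Lemma \ref{key}), which also shortens the rest of the argument. Tightness is a one-line integral. Existence needs two three-point diagrams, in place of the ten four-point configurations of \cite{CW}. The scaling limit comes from the equicontinuity of the loops parametrized by length, and no topological characterization of the circle is needed.

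\subsection{Setup and main statements}

We consider nearest-neighbour bond percolation on $\Z^d$ at $p=p_c$. Distances and diameters refer to the supremum norm $|\cdot|$ (this choice is immaterial). We put $\langle x\rangle=\max(1,|x|)$, $\Lambda_r=\{x\in\Z^d:|x|\le r\}$ and $\partial\Lambda_n=\{x\in\Z^d:|x|=n\}$. {\bf As in \cite{CW}, the standing hypothesis is that $d\ge7$ and}
\begin{equation}\label{tpe}
\tau(x,y):=P[x\lra y]\asymp\langle x-y\rangle^{2-d}.
\end{equation}
This is a theorem for $d\ge 11$, see \cite{HS,H,FH}.

A \emph{path} visits no site twice and a \emph{trail} uses no edge twice; both may be reduced to one site. A \emph{loop} is a closed trail, and a \emph{cycle} is a loop that visits no site twice. These are the ``self-avoiding'' and ``site-self-avoiding'' loops of \cite{CW}. Two sites of a box lie on a common open loop in this box if and only if they are joined there by two edge-disjoint open paths. By Menger's theorem, this is an equivalence relation. Its classes are the \emph{loop-clusters} of the box. Let $\nu(a,N)$ be the number of loop-clusters of $\Lambda_N$ with diameter greater than $aN$.

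We will prove the three main results of \cite{CW}, which read as follows.

\begin{proposition}[Tightness and existence]\label{main1}
There is a constant $C$ such that $E[\nu(a,N)]\le Ca^{-d}$ for all $a>0$ and $N\ge1$. Moreover, given $k$ and $\eta>0$, there is $a>0$ such that $P[\nu(a,N)\ge k]\ge1-\eta$ for all large $N$.
\end{proposition}

\begin{proposition}[Essential uniqueness of the large loop]\label{main2}
Fix $a\in(0,1)$ and $\alpha\in(2/(d-4),1)$. With probability tending to $1$, percolation in $\Lambda_N$ has the following properties.
\begin{itemize}
\item If two open loops $\gamma_1,\gamma_2$ of diameter greater than $aN$ lie in the same cluster, then they intersect, and $\gamma_1$, $\gamma_2$ and $\gamma_1\cap\gamma_2$ are at Hausdorff distance less than $N^\alpha$ from one another.
\item Each open loop of diameter greater than $aN$ is at Hausdorff distance less than $N^\alpha$ from a cycle that it contains.
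\end{itemize}
\end{proposition}

Let $L_1(N),L_2(N),\ldots$ be the loop-clusters of $\Lambda_N$, scaled by $1/N$ and listed by non-increasing diameter (ties are broken by any rule, and the list is completed with copies of $\{0\}$).

\begin{proposition}[Subsequential limits]\label{main3}
Every sequence $N\to\infty$ has a subsequence along which $(L_j(N))_{j\ge1}$ converges in law, for the product of the Hausdorff topologies. Almost surely, the limit $(L_j)_{j\ge1}$ consists of disjoint simple closed curves in $[-1,1]^d$, and $\diam L_j\to0$.
\end{proposition}

All three will be deduced from the next lemma, which is proved in Sections \ref{S2} and \ref{S3}.

\begin{lemma}\label{key}
There are constants $c,C>0$ such that for all $x,y\in\Z^d$ (possibly equal), $R>0$ and $\ell\in(0,\infty]$, the probability that some open trail from $x$ to $y$ has diameter at least $R$ and at most $\ell$ edges is bounded by
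$$CR^{2-d}\exp(-cR/\sqrt\ell).$$
\end{lemma}

Let us say what is borrowed. The case $\ell=\infty$ of this lemma appears in \cite{CW} as a consequence of \cite{CH}, and exponential bounds of this kind are known from \cite{CHS,HMS,PS}. Our contribution is its proof, and in particular the trap density of Lemma \ref{wall}. The closest earlier work is \cite{PS}. Counting disjoint events by means of a first pivotal obstacle, as we do in Lemma \ref{reverse}, is the idea of \cite[Theorem 1.2]{PS}. A reversed Simon--Lieb inequality with an additive error was used by Duminil-Copin and Panis \cite{DCP}, and Lemma \ref{avoid} is the argument of \cite{AN}. The iteration giving exponential decay goes back to Hammersley \cite{Ham}, see also \cite{DCT}. From \cite{CW} we keep the two diagrams of Section \ref{S4}, the use of distant pairs and of independent boxes in Section \ref{S5}, and the idea of excluding pinchings in Section \ref{S6}. That last section is also in the spirit of Aizenman and Burchard \cite{AB}.

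\section{Connections that avoid random traps}\label{S2}

\subsection{Standard facts and notation}

The positive constants $c,C$ may change from line to line. We use the BK and Harris inequalities for increasing events: $P[A\circ B]\le P[A]P[B]\le P[A\cap B]$, see \cite{G}. Kernels act on functions by $(\tau f)(x)=\sum_y\tau(x,y)f(y)$, and $*$ denotes the product of kernels. Elementary summations of \eqref{tpe} (see \cite[Proposition 1.7]{HHS} for the convolutions) give, for $r\ge1$ and all $x,y$,
\begin{equation}\label{sums}
\sum_{z\in\Lambda_r}\tau(x,z)\le Cr^2,\quad
(\tau*\tau)(x,y)\le C\langle x-y\rangle^{4-d},\quad
(\tau*\tau*\tau)(x,y)\le C\langle x-y\rangle^{6-d}.
\end{equation}
The first sum is at least $cr^2$ when $x\in\Lambda_r$. With $e=(1,0,\ldots,0)$ and an integer $K\ge1$, define the positive, translation-invariant kernel
$$T_K(w,z):=\tau(w,z)\,(\tau*\tau)(w,z+Ke).$$
Its total mass is an open triangle diagram, which is small for large $K$:
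\begin{equation}\label{mass}
\sum_zT_K(w,z)=(\tau*\tau*\tau)(0,Ke)\le CK^{6-d}.
\end{equation}

Let $(\xi(z))_{z\in\Z^d}$ be independent uniform variables on $[0,1]$, independent of the percolation. Given $V:\Z^d\to[0,1/2]$, call $z$ a \emph{$V$-trap} if $\xi(z)<V(z)$. Write $x\to_Vy$ if some open path from $x$ to $y$ contains no $V$-trap except possibly $y$, and set
$$\tau_V(x,y):=P[x\to_Vy].$$
This is non-increasing in $V$, and $\tau_0=\tau$. The event $x\to_Vy$ does not depend on $\xi(y)$. Hence $(\tau_VV)(x)$ is the expected number of traps that can be reached from $x$ without meeting another trap first. We think of it as the \emph{flow} from $x$ into the traps.

The BK inequality will always be applied to the edges, conditionally on $\xi$. At most one of the connections involved will depend on $\xi$, so that the resulting product can then be averaged over $\xi$.

\subsection{Two connections in different clusters}

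\begin{lemma}\label{avoid}
For all $U,V:\Z^d\to[0,1/2]$ and all sites $x,z,z',y$,
\begin{multline*}
\tau_V(x,z)\tau_U(z',y)\le P[x\to_Vz,\ z'\to_Uy,\ x\not\lra y]\\
+\sum_{w,w'}\tau_V(x,w)\tau(w,z)\tau(w,w')\tau(z',w')\tau_U(w',y).
\end{multline*}
\end{lemma}

\begin{proof}
Reveal the cluster $\mathcal C$ of $x$, the edges that touch it, and $\xi$ on $\mathcal C$. This determines whether $x\to_Vz$, and does not change the law of the other variables. By BK, the conditional probability that $z'\to_Uy$ by a path avoiding $\mathcal C$ is thus at least
$$\tau_U(z',y)-\sum_{w'\in\mathcal C}\tau(z',w')\tau_U(w',y).$$
Integrate this over the event $x\to_Vz$. It remains to note that
$$P[x\to_Vz,\ w'\in\mathcal C]\le\sum_w\tau_V(x,w)\tau(w,z)\tau(w,w'),$$
by BK again, where $w$ is the site at which an open path from $w'$ first meets a path realizing $x\to_Vz$.
\end{proof}

\subsection{The effect of adding traps}

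The next lemma bounds from below the amount of connection that is destroyed when the density of traps is raised from $U$ to $V$.

\begin{lemma}\label{reverse}
Let $0\le U\le V\le1/2$, and let $W\ge0$ satisfy $W(z)\le(V-U)(z+je)$ for all $z$ and $0\le j<K$. Let $f\ge0$ be such that $g:=\tau_Uf$ is bounded by $B$. Then, with $C_K=K(2/p)^K$, for all $x$,
$$\sum_z\tau_V(x,z)W(z)g(z+Ke)\le C_K\,(\tau_Uf-\tau_Vf)(x)+B\,(\tau_VT_KW)(x).$$
\end{lemma}

\begin{proof}
Fix $x$ and $y$. For $z\ne y$, let $E_z$ be the event that
\begin{itemize}
\item $U(z)\le\xi(z)<V(z)$ and $x\to_Vz$;
\item $x\to_Uy$, and every path realizing this connection visits $z$.
\end{itemize}
Put $E_y=\emptyset$. On $E_z$, the connection $x\to_Uy$ holds and $x\to_Vy$ fails. Moreover, these events are disjoint. Indeed, suppose that $E_u$ and $E_v$ hold, and that a path realizing $x\to_Uy$ visits $u$ before $v$. A path realizing $x\to_Vv$ avoids the $V$-trap $u$. Following it, and then the first path from $v$ onwards, we realize $x\to_Uy$ without visiting $u$, which is a contradiction. Therefore
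\begin{equation}\label{disjoint}
\sum_zP[E_z]\le\tau_U(x,y)-\tau_V(x,y).
\end{equation}

Now fix $z$, put $z_j=z+je$ and let $A_z=\{x\to_Vz,\ z_K\to_Uy,\ x\not\lra y\}$. Starting from a configuration in $A_z$, perform steps $0,\ldots,K-1$ in turn, where step $j$ opens the edge $\{z_j,z_{j+1}\}$ and gives $\xi(z_j)$ a value in $[1/2,1]$. Just before step $j$, we have $x\to_Vz_j$. The connection $x\to_Uy$ fails at the start and holds at the end; let $J$ be the step that creates it. Then $z_J\ne y$, and just after step $J$ every path realizing $x\to_Uy$ visits $z_J$. So, if we stop at step $J$ and give $\xi(z_J)$ a value in $[U(z_J),V(z_J))$ instead, we obtain a configuration in $E_{z_J}$.

For a given $j$, resample the edges and the values of $\xi$ involved in steps $0,\ldots,j$. This preserves the law of the configuration. It produces the values just described with probability at least $(p/2)^KW(z)$, independently of the original configuration. Hence
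$$(p/2)^K\,W(z)\,P[A_z,\ J=j]\le P[E_{z_j}].$$
Summing over $j$ and $z$ and using \eqref{disjoint} gives
$$\sum_zW(z)P[A_z]\le C_K(\tau_U(x,y)-\tau_V(x,y)).$$
To conclude, apply Lemma \ref{avoid} with $z'=z_K$, multiply by $W(z)f(y)$, and sum over $z$ and $y$.
\end{proof}

\section{Trails exiting a large box, and tightness}\label{S3}

\subsection{A soft boundary with bounded flow}

\begin{lemma}\label{wall}
There is a constant $B$ such that for every integer $n\ge1$, some function $V_n:\Z^d\to[0,1/4]$ satisfies
$$V_n=0\text{ on }\Lambda_{n/2},\qquad V_n\ge1/8\text{ on }\partial\Lambda_n,\qquad \tau_{V_n}V_n\le B\text{ on }\Z^d.$$
\end{lemma}

\begin{proof}
Let $f_m=m^{-2}\one_{\Lambda_m}$. There are constants such that $\tau f_m\le C_0$ everywhere and $\tau f_m\ge c_0$ on $\Lambda_m$. Using \eqref{mass}, fix $K$ so that the kernel $S:=(2C_0/c_0)T_K$ has total mass at most $1/2$. Denote its convolution powers by $S^k$, and define
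$$Q:=\frac18\sum_{k\ge0}S^k\one_{\partial\Lambda_n}.$$
Then $Q$ is summable, $Q\le1/4$, $Q\ge1/8$ on $\partial\Lambda_n$, and $SQ\le Q$. The last property also gives $Q(z+je)\ge\kappa Q(z)$ for $0\le j<K$, where $\kappa:=\min_{0\le j<K}S(je,0)>0$. We may thus apply Lemma \ref{reverse} with $U=0$, $V=Q$, $W=\kappa Q$ and $f=f_m$. Letting $m\to\infty$, we get
$$\kappa c_0\,\tau_QQ\le C_KC_0+\kappa C_0\,\tau_QT_KQ\le C_KC_0+\frac{\kappa c_0}2\,\tau_QQ.$$
Since $Q$ is summable, $\tau_QQ$ is finite. It follows that $\tau_QQ\le C$, uniformly in $n$.

It remains to remove the traps from $\Lambda_{n/2}$. By \eqref{sums}, $S(w,z)\le C\langle w-z\rangle^{6-2d}$. Among $k$ jumps leading from $w$ to $z\ne w$, one has length at least $|w-z|/k$, so that
$$S^k(w,z)\le Ck2^{-k}(|w-z|/k)^{6-2d}.$$
Summing over $k\ge1$ and $z\in\partial\Lambda_n$, and recalling that $d\ge7$, we find that
$$Q\le Cn^{5-d}\le Cn^{-2}\quad\text{on }\Lambda_{n/2}.$$
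Let $V_n$ be equal to $0$ on $\Lambda_{n/2}$ and to $Q$ elsewhere. A path realizing $x\to_{V_n}z$ either realizes $x\to_Qz$, or has a last $Q$-trap $w$ before $z$, and then $w\in\Lambda_{n/2}$. The probability that $w$ is a $Q$-trap and is joined to $z$ with no $Q$-trap in between is $Q(w)\tau_Q(w,z)/(1-Q(w))$. By BK,
$$\tau_{V_n}(x,z)\le\tau_Q(x,z)+Cn^{-2}\sum_{w\in\Lambda_{n/2}}\tau(x,w)\tau_Q(w,z).$$
Multiply by $V_n(z)\le Q(z)$ and sum over $z$. The result is bounded, by \eqref{sums} and $\tau_QQ\le C$.
\end{proof}

Call $z$ a \emph{stopping site} if it is a $V_n$-trap or belongs to $\partial\Lambda_n$. This depends only on $\xi(z)$, and has probability at most $8V_n(z)$. Cutting a trail at its first stopping site and using BK, we get for $y\in\Lambda_{n/4}$
\begin{multline}\label{stop}
P[\text{some open trail from $0$ to $y$ contains a stopping site}]\\
\le8\sum_{z\notin\Lambda_{n/2}}\tau_{V_n}(0,z)V_n(z)\tau(z,y)\le Cn^{2-d}.
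\end{multline}

\subsection{Making the flow small}

We now add traps with a constant density $\eps$. Each doubling of $\eps$ beyond $n^{-2}$ will remove a fixed amount of the flow into the $V_n$-traps, for as long as this flow is not small.

\begin{lemma}\label{small}
There is a constant $A$ such that for all large $n$, some $x\in\Lambda_{n/2}$ satisfies $(\tau_{V_n+A/n^2}V_n)(x)\le1/32$.
\end{lemma}

\begin{proof}
The function $g_\eps:=\tau_{V_n+\eps}V_n$ is non-increasing in $\eps$ and bounded by $B$. We will choose constants $\rho\le1/4$, $K$ and $m$ in this order, put $A=2^m$, and take $n$ large in terms of them. Suppose that $g_{A/n^2}>1/32$ on all of $\Lambda_{n/2}$. Let $\eps=2^k/n^2$ with $0\le k<m$, and $r=\rho/\sqrt\eps$. For large $n$ we have $2\eps\le1/4$, $1\le r\le\rho n$ and $r+K\le n/2$.

A $(V_n+2\eps)$-trap $w$ is either a $V_n$-trap or satisfies $0\le\xi(w)-V_n(w)<2\eps$. So, by \eqref{stop}, BK and \eqref{sums}, for $z\in\Lambda_r$,
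$$\tau(0,z)-\tau_{V_n+2\eps}(0,z)\le Cn^{2-d}+2\eps(\tau*\tau)(0,z)\le C\rho^2\tau(0,z).$$
Fix $\rho$ so that the right-hand side is at most $\tau(0,z)/2$.

Apply Lemma \ref{reverse} at $x=0$ with $U=V_n+\eps$, $V=V_n+2\eps$, $W=\eps\one_{\Lambda_r}$ and $f=V_n$. Since $g_\eps>1/32$ on $\Lambda_{n/2}$, its left-hand side is at least $c\eps r^2=c\rho^2$. Its last term is at most
$$B\eps\sum_vT_K(0,v)\sum_{z\in\Lambda_r}\tau(0,z-v)\le CK^{6-d}\rho^2.$$
Fixing $K$ large enough, we obtain $g_\eps(0)-g_{2\eps}(0)\ge c_1$, where $c_1>0$ does not depend on $k$, $m$ or $n$. Summing over $k$ gives $mc_1\le B$, which is false if we choose $m>B/c_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $F_\ell(R)$ be the supremum over $y$ of the probability that some open trail from $0$ to $y$ has at most $\ell$ edges and reaches distance at least $R$ from $0$. By translation invariance, the probability in the lemma is at most $F_\ell(R/2)$. We first note that
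$$F_\infty(R)\le CR^{2-d}.$$
This is trivial if $R<1$. Otherwise take $n=\lfloor R\rfloor$, and use \eqref{stop} if $|y|\le n/4$ and \eqref{tpe} if not.

Now let $1\le\ell<\infty$ (the event is empty if $\ell<1$). Choose $n\le C\sqrt\ell$ large enough for Lemma \ref{small} to apply and for $\eps:=A/n^2$ to be at most $1/(4\ell)$. Let $x$ be the site given by that lemma, and let $q(z)$ be the probability that $x\to_{V_n}z$ by a path with at most $\ell$ edges. Given the edges and the $V_n$-traps, each site other than $z$ on such a path is a $(V_n+\eps)$-trap with probability at most $2\eps\le1/(2\ell)$. Hence $\tau_{V_n+\eps}(x,z)\ge q(z)/2$.

A trail from $x$ that reaches distance $R+2n$ from $x$ has a first stopping site $z\in\Lambda_n$, and afterwards reaches distance $R$ from $z$. By BK,
$$F_\ell(R+2n)\le8\sum_zq(z)V_n(z)F_\ell(R)\le16\,(\tau_{V_n+\eps}V_n)(x)\,F_\ell(R)\le\frac12F_\ell(R).$$
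Thus $F_\ell(R)\le2^{-\lfloor R/(4n)\rfloor}F_\infty(R/2)$, which proves the lemma.
\end{proof}

Traps will not be needed from here on.

\subsection{Counting loop-clusters}

\begin{proof}[Proof of tightness in Proposition \ref{main1}]
Let $L(x)$ be the loop-cluster of $x$, and $\#L(x)$ its number of sites. If $\diam L(x)>aN$, then $x$ lies on an open loop of diameter greater than $aN/2$. This loop stays in $L(x)$, so it has at most $d\,\#L(x)$ edges. Give each such $x$ the weight $1/\#L(x)=\int_{\#L(x)}^\infty\ell^{-2}d\ell$. The total weight is $\nu(a,N)$, so that by Lemma \ref{key},
\[
E[\nu(a,N)]\le CN^d(aN)^{2-d}\int_0^\infty \exp(-caN/\sqrt\ell)\,\frac{d\ell}{\ell^2}=C'a^{-d}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{main2} using Lemma \ref{key}}\label{S4}

In this section all connections are in $\Lambda_N$, and constants may depend on $a$. We put $k=N^\alpha$ and call an open loop \emph{big} if its diameter is greater than $aN$.

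\subsection{Two big loops in the same cluster}

Suppose that two big loops with no common site lie in the same cluster. A shortest open path between them, with endpoints $x$ and $y$, uses none of their edges. By BK and Lemma \ref{key}, this has probability at most
\begin{equation}\label{glasses}
CN^{4-2d}\sum_{x,y\in\Lambda_N}\tau(x,y)\le CN^{6-d}\longrightarrow0.
\end{equation}

Suppose next that an open trail of diameter at least $k$ has both endpoints $x,y$ (possibly equal) on a big loop, and uses none of its edges. The loop splits into two trails between $x$ and $y$, one of which has diameter greater than $aN/2$. So this has probability at most
$$CN^{2-d}\sum_{x,y\in\Lambda_N}\tau(x,y)\max(k,|x-y|)^{2-d}\le CN^2k^{4-d}\longrightarrow0.$$

Outside these two events, two big loops $\gamma_1,\gamma_2$ in the same cluster intersect. From any site $z\in\gamma_1\setminus\gamma_2$, follow $\gamma_1$ in both directions until it meets $\gamma_2$. This trail uses no edge of $\gamma_2$, so its diameter is less than $k$. Hence $z$ is at distance less than $k$ from $\gamma_1\cap\gamma_2$. The same holds with the two loops exchanged, which proves the first statement.

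\subsection{From loops to cycles}

Assume that the first statement holds with $a/4$ in place of $a$, and that $2k<aN/2$. Let $\gamma$ be a big loop. Among the loops made of edges of $\gamma$ that have diameter greater than $aN/4$, choose one, $\tilde\gamma$, with the fewest edges. It is at Hausdorff distance less than $k$ from $\gamma$, so its diameter is in fact greater than $aN/2$. If it visited a site twice, it would split there into two shorter loops, one of diameter greater than $aN/4$. Hence $\tilde\gamma$ is a cycle, and Proposition \ref{main2} is proved. \qed

\medbreak
We record a consequence. A loop-cluster $L$ of diameter greater than $aN$ contains a big loop $\gamma$. Each site of $L$ lies on a loop in $L$ of diameter greater than $aN/2$, and is therefore within distance $k$ of $\tilde\gamma$. So, with probability tending to $1$,
\begin{equation}\label{onecycle}
\begin{gathered}
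\text{every loop-cluster of diameter greater than $aN$ is within}\\
\text{Hausdorff distance $N^\alpha$ of one of its open cycles.}
\end{gathered}
\end{equation}

\section{Existence of large loop-clusters via triples of points}\label{S5}

For a loop-cluster $L$ of the box $\Lambda_{Mn}$, let $\pi(L)$ be the number of pairs $(x,y)\in L^2$ with $|x-y|>n$. The sums over $L$ below run over all loop-clusters of this box.

\begin{lemma}\label{moments}
There is an integer $M$ such that for all large $n$,
$$E\Big[\sum_L\pi(L)\Big]\ge cn^4\qquad\text{and}\qquad E\Big[\sum_L\pi(L)\,\#L\Big]\le Cn^6.$$
\end{lemma}

\begin{proof}
Let $x,y\in\Lambda_{2n}$ with $|x-y|\ge2n$, and put $x'=x+Ke$ and $y'=y+Ke$, where $K<n$. By Lemma \ref{avoid} with $U=V=0$, the probability that $x\lra y$ and $x'\lra y'$ in two different clusters is at least
$$cn^{4-2d}-\sum_{w,w'}\tau(x,w)\tau(w,y)\tau(w,w')\tau(x',w')\tau(w',y').$$
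We have $\tau(x,w)\tau(w,y)\le Cn^{2-d}(\tau(x,w)+\tau(y,w))$, and similarly for $x',w',y'$. By \eqref{sums}, the sum is thus at most $CK^{6-d}n^{4-2d}$. Fix $K$ so that this is at most half of the first term. By BK and Lemma \ref{key}, the probability of two disjoint such connections, one of which leaves $\Lambda_{Mn}$, is at most $C(M-3)^{2-d}n^{4-2d}$. Fixing $M$ large, we get with probability at least $cn^{4-2d}$ two site-disjoint open paths in $\Lambda_{Mn}$, from $x$ to $y$ and from $x'$ to $y'$.

This event is increasing. By the Harris inequality, we can also require the segments $[x,x']$ and $[y,y']$ to be open, at the cost of a factor $p^{2K}$. There is then an open cycle meeting both segments, and these are at distance greater than $n$ from each other. There are at least $cn^{2d}$ choices of $(x,y)$, and each site lies on at most $K+1$ segments. This gives the first bound.

For the second bound, let $x,y,z$ be in the same loop-cluster, with $|x-y|>n$. Take two edge-disjoint open paths from $x$ to $y$. Take also two edge-disjoint open paths from $z$ to $x$, and stop them at the sites $s$ and $t$ where they first meet the union of the former two. Either $s$ and $t$ lie on the same path from $x$ to $y$, or there is one on each. Using BK and summing over $z$, we bound the expectation by
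$$\sum_{\substack{x,y,s,t\in\Lambda_{Mn}\\|x-y|>n}}(\tau*\tau)(s,t)\,\tau(x,s)\,\tau(t,y)\,\Big(\tau(x,y)\tau(s,t)+\tau(s,y)\tau(x,t)\Big).$$
In the first term, $\tau(x,y)\le Cn^{2-d}$, and the sums over $x$ and $y$ each give a factor $Cn^2$. The second term is symmetric in $x$ and $y$, so we may assume that $|s-y|\ge n/2$. Then $\tau(s,y)\le Cn^{2-d}$, the sum over $y$ gives $Cn^2$, and the sum over $x$ gives $(\tau*\tau)(s,t)\le Cn^2\tau(s,t)$. Both contributions are therefore at most
\[
Cn^{6-d}\sum_{s,t\in\Lambda_{Mn}}(\tau*\tau)(s,t)\,\tau(t,s)\le Cn^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of existence in Proposition \ref{main1}]
Let $X$ be the number of loop-clusters of $\Lambda_{Mn}$ with diameter greater than $n$. Distinguishing whether $\#L\le bn^2$ or not, we have
$$\sum_L\pi(L)\le b^2n^4X+\frac1{bn^2}\sum_L\pi(L)\,\#L.$$
For a large fixed $b$, Lemma \ref{moments} then gives $E[X]\ge c$. Different loop-clusters provide disjoint loops, so $P[X\ge j]\le P[X\ge1]^j$ by BK. Summing over $j$ shows that $P[X\ge1]\ge c_2>0$ for all large $n$.

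Given $k$ and $\eta$, choose $m$ so that a binomial variable with parameters $m$ and $c_2$ is at least $k$ with probability at least $1-\eta/2$. Put $a=1/(4mM)$ and $n=\lfloor N/(2mM)\rfloor$. For large $N$, we have $n\ge aN$, and $\Lambda_N$ contains $m$ disjoint translates of $\Lambda_{Mn}$. With probability at least $1-\eta/2$, at least $k$ of them contain an open loop of diameter greater than $aN$. By \eqref{glasses}, these loops lie in different clusters of $\Lambda_N$, except on an event of vanishing probability.
\end{proof}

\section{Regularity of the loops and scaling limits}\label{S6}

In the next two lemmas, cycles are open and contained in $\Lambda_N$. We take $0<\delta<a/10$ and $N\ge N_0(\delta)$. The constants may depend on $a$, but not on $\delta$.

\subsection{No fast arcs}

Let $H(a,\delta)$ be the event that some cycle of diameter greater than $aN$ has an arc with diameter at least $\delta N$ and at most $\delta^3N^2$ edges.

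\begin{lemma}\label{fast}
One has $P[H(a,\delta)]\le C\delta$.
\end{lemma}

\begin{proof}
In such a cycle, take an arc of diameter at least $\delta N$ with the smallest possible number $m$ of edges. Any $m$ consecutive edges have diameter at most $\delta N+1$, so any $3m$ consecutive edges have diameter less than $aN/2$. In particular, the cycle has more than $3m$ edges. Extend the arc by at most $m$ edges at each end. This gives at least $m^2$ pairs of endpoints, each joined edge-disjointly by two paths: one with at most $3m$ edges and diameter at least $\delta N$, and one with diameter at least $aN/2$.

Put $\ell_i=2^{-i}\delta^3N^2$. By Markov's inequality, BK and Lemma \ref{key}, the probability that this happens with $\ell_i/2<m\le\ell_i$ is at most
$$C\ell_i^{-2}N^{2d}(\delta N)^{2-d}N^{2-d}\exp(-c\delta N/\sqrt{\ell_i})=C4^i\delta^{-d-4}\exp(-c\sqrt{2^i/\delta}).$$
The sum over $i\ge0$ is at most $C\delta$.
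\end{proof}

\subsection{No pinching and no touching}

Call a pair of sites $(x,y)$ \emph{$a$-wide} if they split some cycle into two arcs of diameter greater than $aN$, or if they lie respectively on two disjoint cycles of diameter greater than $aN$. Let $G(a,\delta)$ be the event that some $a$-wide pair satisfies $|x-y|\le\delta N$.

\begin{lemma}\label{pinch}
One has $P[G(a,\delta)]\le C\delta$.
\end{lemma}

\begin{proof}
By BK and Lemma \ref{key}, a given pair is $(a/2)$-wide with probability at most $CN^{4-2d}$. The expected number of such pairs at distance at most $3\delta N$ is thus at most $C\delta^dN^4$.

On $G(a,\delta)\setminus H(a,\delta)$, orient the cycle or cycles, and move each of $x$ and $y$ forward by at most $\delta^3N^2$ steps. Each moves along an arc of diameter less than $\delta N$. We get in this way at least $\delta^6N^4$ distinct $(a/2)$-wide pairs at distance at most $3\delta N$. By Markov's inequality, this event has probability at most $C\delta^{d-6}\le C\delta$, and Lemma \ref{fast} concludes.
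\end{proof}

\subsection{Scaling limits}

\begin{proof}[Proof of Proposition \ref{main3}]
In the $j$-th loop-cluster, choose an open cycle that is closest to it in Hausdorff distance. Scale it by $1/N$ and parametrize it by $\R/\Z$ at constant speed. This defines a curve $\gamma_j^N$, which we take to be constant if $L_j(N)$ is a single point. Since \eqref{onecycle} holds for every $a$, the Hausdorff distance between $L_j(N)$ and the image of $\gamma_j^N$ tends to $0$ in probability.

Fix $j$ and $\eta>0$. By Proposition \ref{main1}, there is $a>0$ such that for large $N$, $\gamma_j^N$ has diameter greater than $a$ with probability at least $1-\eta$. By Lemma \ref{key}, the expected number of sites on cycles of diameter greater than $aN$ is at most $CN^2$. So, for some $b$, all these cycles have at most $bN^2$ edges with probability at least $1-\eta$. When both events hold and $H(a,\delta)$ fails, we have for large $N$
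$$|s-t|\le\delta^3/(2b)\quad\Longrightarrow\quad|\gamma_j^N(s)-\gamma_j^N(t)|\le\delta.$$
By Lemma \ref{fast} and the Arzel\`a--Ascoli criterion \cite[Theorem 7.3]{Bi}, the laws of $\gamma_j^N$ are tight for the uniform topology. Hence every sequence has a subsequence along which $(\gamma_j^N)_{j\ge1}$ converges in law, for the product topology, to a family $(\gamma_j)_{j\ge1}$ of continuous closed curves. Along it, $(L_j(N))_{j\ge1}$ converges in law to the family of their images $(L_j)_{j\ge1}$.

The existence part of Proposition \ref{main1} shows that $\diam L_j>0$ almost surely. The tightness part gives $P[\diam L_j>a]\le Ca^{-d}/j$. Since the diameters are non-increasing, they tend to $0$ almost surely.

Consider finally the set of families of curves for which at least one of the following holds:
\begin{itemize}
\item for some $j,s,t$, one has $|\gamma_j(s)-\gamma_j(t)|<\delta$, and both arcs of $\gamma_j$ between $s$ and $t$ have diameter greater than $a$;
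\item two curves with different indices have diameters greater than $a$ and are at distance less than $\delta$ from each other.
\end{itemize}
This set is open. For large $N$, it can contain $(\gamma_j^N)_{j\ge1}$ only on the event $G(a/2,2\delta)$. By Lemma \ref{pinch}, it contains $(\gamma_j)_{j\ge1}$ with probability at most $C\delta$. Let $\delta\to0$ and then $a\to0$. Almost surely, the $L_j$ are disjoint, and $\gamma_j(s)=\gamma_j(t)$ forces $\gamma_j$ to be constant on one of the two arcs between $s$ and $t$. The non-constant curve $\gamma_j$ thus becomes injective once it is reparametrized so as to remove its intervals of constancy. Hence $L_j$ is a simple closed curve.
\end{proof}

\end{document}
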